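# Exact boundary between classical and quantum synchronization in networks of van der Pol oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two quantum van der Pol oscillators have recently been synchronized in an ion trap, raising the question of whether genuinely quantum features persist in larger networks. We answer this question analytically for any number $N$ of oscillators, without semiclassical approximation or truncation. We give a necessary and sufficient condition for the steady state of a linearly coupled, detuned and driven network to be a mixture of coherent states. For identical oscillators with the dissipative coupling of the experiment, the condition is that the two-phonon loss rate $\kappa_-$ not exceed the gain rate $\kappa_+$, whatever the graph, coupling strength and detunings. Both parameter sets of the experiment satisfy it. In this regime the oscillators synchronize without entanglement, and their evolution from the vacuum can be sampled classically in polynomial time. For $\kappa_->\kappa_+$ the steady state is nonclassical for every $N$. At strong coupling the network locks into one collective oscillator, whose state is genuinely $N$-partite entangled exactly when $\kappa_->N\kappa_+$. We supply a witness that detects this entanglement up to the threshold.

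## I. Introduction

A limit-cycle oscillator has a stable amplitude and a free phase, so that even a weak interaction can align it with its neighbors. The standard quantum example is the van der Pol (vdP) oscillator, a bosonic mode that gains single phonons and loses them in pairs [1]. Dissipatively coupled vdP oscillators develop phase correlations at very low occupation [2,3]. Liu *et al.* observed this effect with two motional modes of an ion crystal, at $\kappa_-/\kappa_+=0.14$ and $0.42$ [4]. They left open whether genuinely quantum features survive beyond two oscillators, where direct calculation becomes difficult.

Existing theory mostly treats limiting cases. Lee, Chan and Wang found an entanglement tongue for two oscillators at $\kappa_-\to\infty$ and posed the question of multipartite entanglement [2]. At large occupation, Langevin equations follow from the $P$ representation, whose diffusion matrix is positive near the limit cycle [5]. A recent study of a related oscillator uses a truncated Wigner equation and a three-level approximation [6].

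Other work gives sufficient conditions for a classical description. These include criteria for positive phase-space diffusion [7] and for classical fixed points of Gaussian dynamics [8]. The closest rigorous result is that of González-García *et al.* [9], who prove separability and efficient sampling for interacting bosons when local gain and loss dominate the coupling. Their model has neither two-phonon loss nor collective dissipation.

In this work we locate the boundary exactly. The $P$ representation of a vdP network has positive diffusion only on a product of discs. We show that the steady state is classical precisely when the drift cannot carry a trajectory out of that region (Theorem 1). We then turn this picture into a sampling algorithm (Theorem 2) and determine when a strongly locked network is multipartite entangled (Theorem 3). All results concern the master equation and are proved in the appendices. We report no experimental or numerical data.

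## II. Classical and nonclassical vdP networks

### A. Model

We consider $N$ modes evolving under

$$
\dot\varrho=\mathcal L\varrho=-i[H,\varrho]+\sum_{j}\Big(\kappa_j^+\mathcal D[a_j^\dagger]+\kappa_j^-\mathcal D[a_j^2]\Big)\varrho+\sum_\ell\mathcal D[J_\ell]\varrho , \tag{1}
$$

where $\mathcal D[L]\varrho=L\varrho L^\dagger-\frac12\{L^\dagger L,\varrho\}$, all $\kappa_j^\pm>0$, and

$$
H=\sum_{jk}h_{jk}a_j^\dagger a_k+\sum_j(\Omega_ja_j^\dagger+\Omega_j^*a_j).
$$

The finitely many $J_\ell$ are linear combinations of annihilation operators. We write

$$
\sum_\ell J_\ell^\dagger J_\ell=\sum_{jk}\Gamma_{jk}a_j^\dagger a_k,\qquad M=\Gamma+2ih,\qquad r_j=\kappa_j^+/\kappa_j^- ,
$$

together with $n_j=a_j^\dagger a_j$ and $\hat n=\sum_jn_j$. Equation (1) has a unique steady state $\varrho_{\rm ss}$, and $\langle z^{\hat n}\rangle$ is finite in it for every $z>1$ (Appendix A).

By the *standard network* we mean undriven oscillators with common rates $\kappa_\pm$, arbitrary detunings $h_{jk}=\delta_j\delta_{jk}$, and one jump operator

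$$
J_{jk}=\sqrt{V_{jk}}\,\big(a_j-e^{i\varphi_{jk}}a_k\big) \tag{2}
$$

on each edge of a graph. The model of Ref. [4] is the case $N=2$.

Let $\Pi(\alpha)$ project onto the product coherent state $|\alpha_1,\dots,\alpha_N\rangle$. Following Glauber and Sudarshan [10], we call a state *classical* if

$$
\varrho=\int\Pi(\alpha)\,d\mu(\alpha) \tag{3}
$$

for a probability measure $\mu$. A classical state is fully separable and shows no squeezing, sub-Poissonian statistics or Wigner negativity. It may still have discord.

Write $\partial_j=\partial/\partial\alpha_j$ and $\bar\partial_j=\partial/\partial\alpha_j^*$. The identities $a_j\Pi=\alpha_j\Pi$ and $a_j^\dagger\Pi=(\alpha_j^*+\partial_j)\Pi$ and their adjoints give $\mathcal L\Pi=G\Pi$, where

$$
G=\sum_j\Big[v_j\partial_j+v_j^*\bar\partial_j+\kappa_j^+\partial_j\bar\partial_j-\frac{\kappa_j^-}{2}\big(\alpha_j^2\partial_j^2+\alpha_j^{*2}\bar\partial_j^2\big)\Big], \tag{4}
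$$

$$
v_j=\Big(\frac{\kappa_j^+}{2}-\kappa_j^-|\alpha_j|^2\Big)\alpha_j-\frac12(M\alpha)_j-i\Omega_j .
$$

For every polynomial $f(\alpha,\alpha^*)$, the steady state therefore obeys

$$
\langle\,{:}Gf{:}\,\rangle=0, \tag{5}
$$

where the colons denote the normally ordered operator with the given symbol.

### B. A single oscillator

We first recall the isolated oscillator, whose phonon distribution is known [11]. Its steady state is diagonal in the Fock basis. With $m_k=\langle a^{\dagger k}a^k\rangle$ and $f=|\alpha|^{2k}$, Eq. (5) gives

$$
2m_{k+1}=(r+1-k)\,m_k+rk\,m_{k-1},\qquad k\ge1. \tag{6}
$$

The entire function $F(z)=\langle z^{a^\dagger a}\rangle=\sum_km_k(z-1)^k/k!$ thus solves $(1+z)F''=r(zF)'$. In the variable $x=r(1+z)$ this is Kummer's equation, whose only entire solutions are multiples of ${}_1F_1(1;r;x)$. Kummer's transformation then yields

$$
F\propto e^xg(x),\qquad g(x)=1+(1-r)\int_0^1(1-e^{-xt})\,t^{r-2}\,dt . \tag{7}
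$$

For $r>1$, Eq. (7) describes a mixture of coherent states with $P(\alpha)\propto e^{2|\alpha|^2}(r-|\alpha|^2)^{r-2}$ on the disc $|\alpha|^2<r$. At $r=1$ the distribution is Poissonian. For $r<1$, $g$ is positive and strictly concave on $x>0$, so $(\ln F)''(1)<0$. Hence

$$
m_2<m_1^2\qquad(r<1), \tag{8}
$$

and the state is nonclassical. For one mode, this argument is an instance of the Poisson representation of birth–death processes [12].

### C. Exact criterion for any network

The threshold can be found for a network without solving for its steady state. Define the polydisc $K=\{\alpha:|\alpha_j|^2\le r_j\text{ for all }j\}$ and the margins

$$
c_j=\kappa_j^+-\kappa_j^-+\Gamma_{jj}-\sum_{k\ne j}|M_{jk}|\sqrt{\frac{r_k}{r_j}}-\frac{2|\Omega_j|}{\sqrt{r_j}} . \tag{9}
$$

**Theorem 1.** *The steady state of Eq. (1) is classical if and only if $c_j\ge0$ for every $j$. In that case its measure $\mu$ is supported in $K$, and every mixture of coherent states with labels in $K$ remains such a mixture at all times.*

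Sufficiency is proved in Appendix B and necessity in Appendix C. To see the mechanism, note that on $K$ the operator $G$ has the form of the generator of the Itô equation

$$
d\alpha_j=v_j\,dt+\sqrt{\kappa_j^+-\kappa_j^-|\alpha_j|^2}\;dW_j+i\sqrt{\kappa_j^-}\,\alpha_j\,dB_j . \tag{10}
$$

Here the $W_j$ are complex and the $B_j$ real Wiener processes, all independent, with $|dW_j|^2=dB_j^2=dt$. The radial noise vanishes on the rim $|\alpha_j|^2=r_j$, and its variance would be negative outside. On the rim,

$$
G|\alpha_j|^2=-r_j(\kappa_j^+-\kappa_j^-+\Gamma_{jj})-\sum_{k\ne j}\mathrm{Re}(\alpha_j^*M_{jk}\alpha_k)+2\,\mathrm{Im}(\alpha_j^*\Omega_j)\le-r_jc_j . \tag{11}
$$

Equality holds at a point with all $|\alpha_k|^2=r_k$: choose the phase of $\alpha_j$ to maximize the last term, and then the other phases to maximize the coupling terms. Thus $c_j\ge0$ says that the drift never points out of the $j$th disc.

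In the standard network, $\Gamma_{jj}=\sum_{k\neq j}V_{jk}=\sum_{k\ne j}|M_{jk}|$. The coupling cancels from Eq. (9), leaving $c_j=\kappa_+-\kappa_-$.

**Corollary.** *For every $N$, graph, and choice of couplings, phases and detunings, the steady state of the standard network is classical if and only if $\kappa_-\le\kappa_+$.*

### D. Mutual synchronization as a classical random process

Both parameter sets of Ref. [4] lie on the classical side, including the "quantum regime" at $\kappa_-/\kappa_+=0.42$. The master equation of that work therefore predicts a separable steady state throughout the Arnold tongue. The same holds during the preparation from the vacuum, because switching on the coupling does not change $K$. Corrections from the finite duration of the laser pulses lie outside Eq. (1) and are not covered by this statement.

This also explains why the observed single-mode Wigner functions show no preferred phase. The measure $\mu$ is invariant under a common rotation of all amplitudes, as it would be for an ensemble of noisy classical oscillators. Separate heterodyne measurements return the amplitudes $\alpha_j$ plus independent vacuum noise, and comparing the outcomes reveals the phase correlations. Heterodyne detection of synchronization is discussed in Ref. [13].

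The classical description is also efficient. Appendix B defines an explicit Markov chain $\alpha^{(0)},\alpha^{(1)},\dots$ with time step $\tau$ that discretizes Eq. (10) and never leaves $K$.

**Theorem 2.** *Suppose that all $c_j\ge0$, and that $\kappa_j^\pm$, $r_j$, $1/r_j$, $|\Omega_j|$ and $\sum_k|M_{jk}|$ are at most $\Lambda$ in a fixed unit of time. There are positive constants $C$ and $\tau_0$, depending only on $\Lambda$, such that for $\alpha^{(0)}\in K$, $\tau\le\min(\tau_0,1/N)$ and $t=n\tau$,*

$$
\big\|e^{t\mathcal L}\Pi(\alpha^{(0)})-\mathbb E\,\Pi(\alpha^{(n)})\big\|_1\le C\,t\,N^{3/2}\tau^{1/2}. \tag{12}
$$

Each step costs $O(N^2)$ arithmetic operations. Phonon-counting, homodyne or heterodyne outcomes for the whole network at time $t\ge1$ can therefore be sampled to total variation error $\epsilon$ with $O(N^5t^3/\epsilon^2)$ operations. Enlarging a standard network with $\kappa_-\le\kappa_+$ and bounded rates per site does not make its evolution from the vacuum hard to simulate.

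## III. Phase locking and entanglement at strong coupling

Nonclassicality alone does not imply entanglement. To find where entanglement appears, we remove the drives and set $\Gamma=V\Gamma_0$, with $N\geq2$ and $h$ fixed but arbitrary. We assume that the kernel of $\Gamma_0$ is spanned by a unit vector $u$ with no vanishing entry, and we denote the smallest positive eigenvalue by $\lambda$. The mode left undamped by the coupling is $A=\sum_ju_j^*a_j$. Define

$$
n_A=A^\dagger A,\qquad n_\perp=\hat n-n_A,\qquad R=\frac{\sum_j\kappa_j^+|u_j|^2}{\sum_j\kappa_j^-|u_j|^4}. \tag{13}
$$

A state is *biseparable* if it is a mixture, possibly continuous, of pure states that each factorize across some bipartition of the oscillators. Otherwise it is *genuinely $N$-partite entangled*.

**Theorem 3.**

*(a) For every $V>0$, the steady state satisfies*

$$
\langle n_\perp\rangle\le\frac1{V\lambda}\sum_j\kappa_j^-\Big[r_j+\frac{(r_j+2)^2}{8}\Big]. \tag{14}
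$$

*As $V\to\infty$ it converges, in trace norm and in all moments, to the state in which $A$ has the distribution (7) with $r=R$, is diagonal in its Fock basis, and all orthogonal modes are empty.*

*(b) If $R\ge1$, this limit is classical and hence fully separable.*

*(c) If $R<1$, the limit is genuinely $N$-partite entangled, and so is the steady state for all $V$ above a finite value $V_*$. For such $V$, every pair of oscillators is also entangled.*

The proof is in Appendix D. Part (a) is a strong-dissipation (Zeno) limit [14]. It shows that all $N$ oscillators lock for any fixed detunings:

$$
\frac{\langle a_j^\dagger a_k\rangle}{\sqrt{\langle n_j\rangle\langle n_k\rangle}}\longrightarrow\frac{u_j^*u_k}{|u_ju_k|}.
$$

Part (c) builds on the known fact that spreading a nonclassical mode over several modes entangles them [15]. To reach finite $V$, we prove that every biseparable state with finite $\langle\hat n^2\rangle$ satisfies

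$$
\langle n_A\rangle\le\sqrt{\langle A^{\dagger2}A^2\rangle}+\langle n_\perp\rangle+\zeta\Big[\sqrt{\langle n_A\rangle\langle n_\perp\rangle}+\sqrt{\langle n_\perp(\hat n-1)\rangle}\Big], \tag{15}
$$

where $\zeta^2=1/\min_j|u_j|^2-1$. The locked state violates Eq. (15) for every $R<1$. Only moments up to fourth order enter, and these are determined by the joint characteristic function, the quantity probed in Ref. [4].

Consider now a connected standard network with compatible phases $\varphi_{jk}=\phi_j-\phi_k$, and scale all couplings by $V$. Then $|u_j|^2=1/N$ and $R=N\kappa_+/\kappa_-$, which gives three regimes.

| Loss-to-gain ratio | Steady state at finite $V$ | Limit $V\to\infty$ |
|---|---|---|
| $\kappa_-/\kappa_+\le1$ | classical and separable | separable |
| $1<\kappa_-/\kappa_+\le N$ | nonclassical | separable |
| $\kappa_-/\kappa_+>N$ | nonclassical; genuinely $N$-partite entangled for $V>V_*$ | genuinely $N$-partite entangled |

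Locking dilutes the nonlinearity, since the collective mode has the same gain as one oscillator but an $N$ times smaller two-phonon loss rate. For two oscillators, the entanglement found at $\kappa_-\to\infty$ in Ref. [2] persists at strong coupling for all $\kappa_->2\kappa_+$.

Unequal coupling amplitudes avoid this dilution. Take identical oscillators with any $r<1$ on a chain with $J_j=\sqrt V(a_{j+1}-\varepsilon a_j)$ and $\varepsilon^2=(1-r)/(1+r)$. Then $u_j\propto\varepsilon^j$ and

$$
\sum_j|u_j|^4=\frac{1-\varepsilon^2}{1+\varepsilon^2}\cdot\frac{1+\varepsilon^{2N}}{1-\varepsilon^{2N}}>r ,
$$

so $R<1$ for every $N$. The far end of the chain is only weakly occupied, and $V_*$ depends on $N$. Conversely, $R\ge r$ for identical oscillators and any $u$. Thus $\kappa_-=\kappa_+$ is also the exact threshold beyond which some choice of dissipative coupling yields an entangled locked state, for every $N\ge2$.

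## IV. Nonclassicality under an external drive or coherent coupling

Theorem 1 also covers entrainment. Let one oscillator of a standard network be driven with strength $\Omega$, as in the second experiment of Ref. [4]. The steady state is classical if and only if

$$
|\Omega|\le\Omega_c=\frac{\kappa_+-\kappa_-}{2}\sqrt{\frac{\kappa_+}{\kappa_-}} . \tag{16}
$$

This threshold depends on neither the coupling nor the detunings. The tabulated rates $\kappa_+/2\pi=0.10$ kHz and $\kappa_-/2\pi=0.042$ kHz of Ref. [4] give $\Omega_c/2\pi\approx45$ Hz.

Likewise, suppose two identical oscillators with $\varphi_{12}=0$ share an additional coherent coupling $J(a_1^\dagger a_2+a_2^\dagger a_1)$ with real $J$. Their steady state is classical exactly when

$$
\kappa_+-\kappa_-\ge\sqrt{V_{12}^2+4J^2}-V_{12}. \tag{17}
$$

A drive or a coherent coupling can therefore produce nonclassicality at arbitrarily large occupation, whereas the dissipative coupling (2) cannot. These criteria fix the onset of nonclassicality but not its size, which may be very small near threshold.

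## V. Conclusions and Outlook

We have determined exactly which linearly coupled vdP networks have classical steady states. With the coupling realized in ion traps, the boundary lies at $\kappa_-=\kappa_+$ for networks of every size. The synchronization reported so far is described by a master equation on the classical side of that boundary. An entangled synchronized pair requires $\kappa_->\kappa_+$, and $\kappa_->2\kappa_+$ suffices at strong coupling. For $N$ equally weighted oscillators, the strong-coupling threshold for genuine multipartite entanglement is $\kappa_-=N\kappa_+$.

Several questions remain. We have not decided when the steady state is entangled at finite coupling in the window $1<\kappa_-/\kappa_+\le N$, and our proof gives no explicit value of $V_*$. Theorem 2 covers finite times, so sampling the steady state would also require a bound on the relaxation time. Finally, Eq. (10) offers a classical starting point for studying synchronization transitions on large lattices with the quantum noise retained in full.

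## Appendix A: Existence and uniqueness of the steady state

The arguments follow the Lyapunov and irreducibility methods of Refs. [16,17]. We give them for the present model.

### 1. Evolution and moment bounds

Let $L$ run over all jump operators, rates included, and put $Z=-iH-\frac12\sum L^\dagger L$. The operator $\Theta=\sum_j\kappa_j^-n_j(n_j-1)$ obeys $\Theta\ge\kappa_{\min}(\hat n^2/N-\hat n)$, where $\kappa_{\min}=\min_j\kappa_j^-$. The difference $Z+\Theta/2$ is at most quadratic in the ladder operators, so it is infinitesimally bounded relative to $\Theta$. Hence the dissipative operator $Z$, with domain $D(\hat n^2)$, generates a contraction semigroup.

Davies' construction [18] then gives a strongly continuous, completely positive, trace-nonincreasing semigroup $e^{t\mathcal L}$. Its generator acts as in Eq. (1) on $|\psi\rangle\langle\phi|$ for $\psi,\phi\in D(\hat n^2)$, and the Fock matrix elements of $e^{t\mathcal L}\varrho$ obey Eq. (1).

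Fix $z>1$ and let $f_m(n)=z^{\min(n,m)}$. For $n\ge1$ put $\Delta_n=f_m(n)-f_m(n-1)$. Then $\Delta_n=(z-1)z^{n-1}$ for $n\le m$, $\Delta_n=0$ for $n>m$, and $\Delta_{n+1}\le z\Delta_n$. On the sector $\hat n=n\ge1$, the contributions to $\mathcal L^\dagger f_m(\hat n)$ are bounded as follows.

- Hopping contributes zero, and the $J_\ell$ contribute a nonpositive operator.
- Gain contributes at most $C(n+1)\Delta_n$.
- Two-phonon loss contributes at most $-\Theta\Delta_n$.
- The drive connects sectors $n-1$ and $n$ by a block of norm at most $C\sqrt n\,\Delta_n$. It is therefore bounded above by the diagonal operator $C(\sqrt n\,\Delta_n+\sqrt{n+1}\,\Delta_{n+1})$.

The sector $n=0$ contributes a constant. Since $\Theta$ grows quadratically,

$$
\mathcal L^\dagger f_m(\hat n)\le C_z-z^{\hat n}\,\mathbf 1_{\hat n\le m}, \tag{A1}
$$

with $C_z$ independent of $m$, $h$ and $\Gamma$.

The operator $X_m=f_m(\hat n)-z^m$ has finite support in the Fock basis, so

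$$
\mathrm{Tr}X_m\varrho(t)-\mathrm{Tr}X_m\varrho(0)\le C_zt-\int_0^t\mathrm{Tr}\big[z^{\hat n}\mathbf 1_{\hat n\le m}\,\varrho(s)\big]ds . \tag{A2}
$$

Let $\varrho(0)$ have finite Fock support. Using $X_m\ge-z^m$, we get

$$
\mathrm{Tr}\varrho(t)\ge1-z^{-m}\big[\mathrm{Tr}\,z^{\hat n}\varrho(0)+C_zt\big].
$$

Letting $m\to\infty$ shows that the trace is preserved, and by density this holds for all states.

Equation (A2) now bounds $\langle z^{\hat n}\rangle$ in the time averages $t^{-1}\int_0^t\varrho(s)ds$, uniformly for $t\ge1$. These averages therefore have trace-norm limit points, which are stationary. For any steady state the left side of Eq. (A2) vanishes, so

$$
\langle z^{\hat n}\rangle\le C_z . \tag{A3}
$$

This bound justifies the use of polynomial observables in Eq. (5).

### 2. Uniqueness

Let $\mathcal S$ be the support of a steady state $\varrho$. A finite combination $\psi$ of its eigenvectors in $\mathcal S$ obeys $|\psi\rangle\langle\psi|\le C\varrho$. Hence $e^{t\mathcal L}|\psi\rangle\langle\psi|$ is supported in $\mathcal S$, and by continuity this holds for every $\psi\in\mathcal S$.

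Let $\mathcal E$ consist of the $\psi\in\mathcal S$ with $\|z^{\hat n}\psi\|<\infty$ for all $z>1$. By Eq. (A3), it contains those eigenvectors. For $\psi\in\mathcal E$ and $\phi\perp\mathcal S$,

$$
0=\frac{d}{dt}\Big|_{t=0}\big\langle\phi\big|e^{t\mathcal L}(|\psi\rangle\langle\psi|)\big|\phi\big\rangle=\sum_L|\langle\phi|L\psi\rangle|^2 .
$$

Thus $\mathcal E$ is invariant under $a_j^\dagger$ and $a_j^2$, and so under $[a_j^2,a_j^{\dagger2}]=4n_j+2$.

The series for $\exp(i\sum_j\theta_jn_j)\psi$ converges, so this vector lies in $\mathcal S$. Taking Fourier coefficients in $\theta$ shows that $\mathcal S$ contains a Fock state. Applying $a_j^\dagger$ and $a_j^2$ then produces all Fock states. Every steady state therefore has full support.

If there were two steady states, the positive and negative parts of their difference would each be stationary, because $e^{t\mathcal L}$ preserves positivity and trace. These parts have orthogonal supports, which is a contradiction. ∎

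## Appendix B: Construction of the classical trajectories

Assume that all $c_j\ge0$. In this appendix, constants depend only on $\Lambda$.

### 1. One step of the chain

Put $b_j(\alpha)=v_j(\alpha)+\kappa_j^-\alpha_j/2$. Given $\alpha\in K$, perform the following operations, with independent random choices at each site.

1. Choose $e_j\in\{1,i\}$ uniformly. The line $\alpha_j+te_j$ meets the rim of the $j$th disc at $t_-\le0\le t_+$. Set $y_j=t_+e_j$ with probability $-t_-/(t_+-t_-)$ and $y_j=t_-e_j$ otherwise, with $y_j=0$ if $t_+=t_-$. Put $w_j=\alpha_j+\sqrt{\kappa_j^-\tau}\,y_j$.
2. Let $w_j'$ be the point of the $j$th disc nearest to $w_j+\tau b_j(w)$.
3. Choose $\sigma_j=\pm1$ uniformly and output $\alpha_j'=\exp\big(i\sigma_j\sqrt{\kappa_j^-\tau}\big)\,w_j'$.

For $\kappa_j^-\tau\le1$, convexity gives $w\in K$, and clearly $\alpha'\in K$. Since $-t_+t_-=r_j-|\alpha_j|^2$,

$$
\mathbb Ey_j=0,\qquad\mathbb Ey_j^2=0,\qquad\mathbb E|y_j|^2=r_j-|\alpha_j|^2 . \tag{B1}
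$$

The margins control the projection in step 2. On $K$ we have $2\,\mathrm{Re}(w_j^*b_j(w))\le p_j(|w_j|)$, where

$$
p_j(x)=(\kappa_j^++\kappa_j^--\Gamma_{jj}-2\kappa_j^-x^2)\,x^2+\Big(\sum_{k\ne j}|M_{jk}|\sqrt{r_k}+2|\Omega_j|\Big)x .
$$

Because $p_j(\sqrt{r_j})=-r_jc_j\le0$, it follows that $p_j(x)\le C(r_j-x^2)$ on $[0,\sqrt{r_j}]$. For $C\tau\le1$ this gives $|w_j+\tau b_j(w)|^2\le r_j+O(\tau^2)$. The projection therefore moves each coordinate by only $O(\tau^2)$.

Using $b_j(w)=b_j(\alpha)+O(\sqrt\tau)$, we obtain

$$
\alpha_j'-\alpha_j=\sqrt\tau\,\xi_j+\tau\eta_j+O(\tau^{3/2}),
$$

with $\xi_j=\sqrt{\kappa_j^-}\,(y_j+i\sigma_j\alpha_j)$ and $\eta_j=v_j+i\kappa_j^-\sigma_jy_j$. The $\xi_j$ are independent, and Eq. (B1) gives

$$
\mathbb E\xi_j=0,\qquad\mathbb E\eta_j=v_j,\qquad\mathbb E|\xi_j|^2=\kappa_j^+,\qquad\mathbb E\xi_j^2=-\kappa_j^-\alpha_j^2 . \tag{B2}
$$

These are the coefficients of $G$.

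### 2. Error bound

For any unit vector $e\in\mathbb C^N$, a fixed displacement and a passive mode transformation map the curve $s\mapsto\Pi(\alpha+se)$ to $|s\rangle\langle s|\otimes|0\rangle\langle0|$. The $k$th directional derivative of $\Pi$ therefore has a trace norm that depends only on $k$. By polarization, mixed derivatives obey similar bounds, independently of $N$.

The vectors $\xi$ and $\eta$ have length $O(\sqrt N)$. Taylor's theorem and Eq. (B2) thus give

$$
\|\mathbb E\,\Pi(\alpha')-\Pi(\alpha)-\tau G\Pi(\alpha)\|_1\le C(N\tau)^{3/2}. \tag{B3}
$$

Each derivative of $\Pi$ is a finite sum of operators $|\psi\rangle\langle\phi|$ with $\psi,\phi\in D(\hat n^2)$, and $\mathcal L$ commutes with differentiation in $\alpha$. Hence $\mathcal L^2\Pi=G^2\Pi$. This is a sum of $N^2$ terms, each bounded on $K$. Since $e^{t\mathcal L}$ is a contraction,

$$
\|e^{\tau\mathcal L}\Pi(\alpha)-\Pi(\alpha)-\tau G\Pi(\alpha)\|_1\le C(N\tau)^2 . \tag{B4}
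$$

For $N\tau\le1$, the error of one step is at most $C(N\tau)^{3/2}$. Finally,

$$
\mathbb E\,\Pi(\alpha^{(n)})-e^{n\tau\mathcal L}\Pi(\alpha^{(0)})=\sum_{k=0}^{n-1}e^{(n-k-1)\tau\mathcal L}\,\mathbb E\big[\Pi(\alpha^{(k+1)})-e^{\tau\mathcal L}\Pi(\alpha^{(k)})\big].
$$

Conditioning on $\alpha^{(k)}$ and summing the one-step errors proves Theorem 2. ∎

### 3. Sufficiency in Theorem 1

The mixtures of coherent states with labels in $K$ form a convex set. It is compact in trace norm, being a continuous image of the probability measures on the compact set $K$. Taking $\tau=t/n\to0$ in Eq. (12) shows that $e^{t\mathcal L}$ preserves this set. The set contains the vacuum, hence the time averages of the evolved vacuum, and hence $\varrho_{\rm ss}$ by Appendix A. ∎

## Appendix C: Necessity of the criterion

Suppose that $\varrho_{\rm ss}$ has the form (3). By Eq. (A3), all moments of $\mu$ are finite. Equation (5) becomes

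$$
\int Gf\,d\mu=0 \tag{C1}
$$

for every polynomial $f$. For real $f$ the chain rule reads $G\chi(f)=\chi'(f)Gf+\chi''(f)Q(f)$, where

$$
Q(f)=\sum_j\kappa_j^-\Big[(r_j-|\alpha_j|^2)\,|\partial_jf|^2+2\big(\mathrm{Im}\,\alpha_j\partial_jf\big)^2\Big]. \tag{C2}
$$

### 1. The measure is supported in $K$

Let $s_j=|\alpha_j|^2/r_j$ and $s=\max_js_j$. Then $Gs_j\le C(1+s)$ on all of $\mathbb C^N$, and $Q(s_j)=\kappa_j^-s_j(1-s_j)$. By Eq. (C1), the function

$$
\Phi_m=\frac1{m+1}G\sum_js_j^{m+1}=\sum_js_j^m\big[Gs_j+m\kappa_j^-(1-s_j)\big]
$$

has zero mean.

Fix $q>1$. Where $s\ge q$, and for all sufficiently large $m$,

$$
\Phi_m\le s^m\big[NC(1+s)-m\kappa_{\min}(s-1)\big]+m\sum_j\kappa_j^-\le-s^m .
$$

Where $s<q$, we have $\Phi_m\le C'(q^m+m)$ with $C'$ independent of $m$. Therefore

$$
\int_{s\ge q}s^m\,d\mu\le C'(q^m+m).
$$

Dividing by $q^m$ and letting $m\to\infty$ forces $\mu(s>q)=0$. Since $q>1$ was arbitrary, the support $S$ of $\mu$ lies in $K$. In particular, $Q\ge0$ on $S$.

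### 2. A maximum principle

The following observation is in the spirit of Bony's maximum principle [19].

**Lemma.** *For every real polynomial $\psi$, some maximizer of $\psi$ on $S$ satisfies $Q(\psi)=0$ and $G\psi\le0$.*

*Proof.* Suppose that $Q(\psi)>0$ or $G\psi>0$ at every maximizer, and let $\psi_*$ be the maximum. By compactness and $Q\ge0$, there are $\nu_0,\gamma,\delta>0$ such that $G\psi+\nu Q(\psi)\ge\gamma$ on $S\cap\{\psi\ge\psi_*-2\delta\}$ for all $\nu\ge\nu_0$.

Equation (C1) extends to $e^{\nu\psi}$, because the exponential series converges uniformly on $K$ together with its derivatives. Hence

$$
0=\int e^{\nu\psi}\big[G\psi+\nu Q(\psi)\big]d\mu\ge\gamma\,e^{\nu(\psi_*-\delta)}\mu(\psi>\psi_*-\delta)-e^{\nu(\psi_*-2\delta)}\max_K|G\psi| .
$$

The measure on the right is positive by the definition of the support. The right side is therefore positive for large $\nu$, a contradiction. ∎

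### 3. The support contains every point with all amplitudes on the rim

Take $\psi_\theta=\sum_j\mathrm{Re}(e^{-i\theta_j}\alpha_j)$. By Eq. (C2), $Q(\psi_\theta)$ vanishes on $K$ only at the points with $\alpha_j=\pm\sqrt{r_j}\,e^{i\theta_j}$ for all $j$. The lemma then has two consequences.

First, $S$ contains a point $\beta$ of the torus $T=\{|\alpha_j|^2=r_j\text{ for all }j\}$. Second, $\max_S\psi_\theta$ belongs to the finite set $\{\sum_j\pm\sqrt{r_j}\}$. This maximum is continuous in $\theta$, so it is constant.

Choosing $\theta_j=\arg\beta_j$ shows that the constant is $\sum_j\sqrt{r_j}$. Within $K$, the function $\psi_\theta$ attains this value only at $\alpha_j=\sqrt{r_j}\,e^{i\theta_j}$. Hence $T\subset S$.

### 4. The drift cannot point outward

Fix $j$, and choose $\alpha^\circ\in T$ at which equality holds in Eq. (11). For $\epsilon>0$, the polynomial $\psi=|\alpha_j|^2-\epsilon|\alpha-\alpha^\circ|^2$ has $\alpha^\circ$ as its only maximizer on $S$. The lemma gives $G\psi(\alpha^\circ)\le0$. Letting $\epsilon\to0$ yields $-r_jc_j\le0$. This completes the proof of Theorem 1. ∎

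## Appendix D: Strong coupling and the entanglement witness

### 1. The locked state

Stationarity of $\langle\hat n\rangle$ gives

$$
V\lambda\langle n_\perp\rangle\le\sum_{jk}\Gamma_{jk}\langle a_j^\dagger a_k\rangle=\sum_j\big\langle\kappa_j^+(n_j+1)-2\kappa_j^-n_j(n_j-1)\big\rangle .
$$

Maximizing each quadratic over real $n_j$ proves Eq. (14).

The bound (A3) is uniform in $V$. Every sequence $V\to\infty$ therefore has a subsequence along which $\varrho_{\rm ss}$ converges in trace norm and in all moments. By Eq. (14), the limit has all modes orthogonal to $A$ in the vacuum. By uniqueness and phase symmetry, $\varrho_{\rm ss}$ commutes with $\hat n$, so the limit is diagonal in $n_A$.

Apply Eq. (5) to $f=|a|^{2k}$, where $a=\sum_ju_j^*\alpha_j$. The terms containing $\Gamma$ vanish identically because $u^\dagger\Gamma=0$. The equation thus contains no $V$ and passes to the limit.

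In the limit state, normally ordered moments are evaluated by setting $\alpha_j=u_ja$. Since $\partial_jf=u_j^*\partial_af$, this substitution turns $G$ into the generator of one oscillator with gain $\sum_j\kappa_j^+|u_j|^2$, two-phonon loss $\sum_j\kappa_j^-|u_j|^4$ and detuning $u^\dagger hu$.

The moments $m_k=\langle A^{\dagger k}A^k\rangle$ therefore obey Eq. (6) with $r=R$. Their generating function is entire by Eq. (A3), so it is given by Eq. (7). All subsequences have the same limit, which proves part (a). Note that $m_1>0$, because $2m_2=R(m_1+1)>0$.

For $R\ge1$, the state of $A$ is classical by Sec. II B. A coherent state of $A$ with the orthogonal modes empty is a product of coherent states. This proves part (b).

### 2. The witness

Let the pure state $\psi$ factorize between a set $I$ of oscillators and its complement. Put $p=\sum_{j\in I}|u_j|^2$ and

$$
A_1=\frac1p\sum_{j\in I}u_j^*a_j,\qquad A_2=\frac1{1-p}\sum_{j\notin I}u_j^*a_j .
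$$

The operator $d=\sqrt{p(1-p)}\,(A_1-A_2)$ annihilates a normalized mode orthogonal to $A$. With $\beta=\sqrt{(1-p)/p}$, we have $A_1=A+\beta d$ and $A_2=A-d/\beta$. The number $\gamma=\beta-1/\beta$ satisfies

$$
1+\gamma^2\le\max(\beta^2,\beta^{-2})\le\zeta^2 .
$$

Factorization gives the Hillery–Zubairy inequality [20],

$$
\mathrm{Re}\langle A_1^\dagger A_2\rangle\le|\langle A_1\rangle|\,|\langle A_2\rangle|\le\|A_1A_2\psi\| . \tag{D1}
$$

With $n_d=d^\dagger d\le n_\perp$, the left side obeys

$$
\mathrm{Re}\langle A_1^\dagger A_2\rangle=\langle n_A\rangle+\gamma\,\mathrm{Re}\langle A^\dagger d\rangle-\langle n_d\rangle\ge\langle n_A\rangle-\zeta\sqrt{\langle n_A\rangle\langle n_\perp\rangle}-\langle n_\perp\rangle .
$$

For the right side, $A_1A_2=A^2+\gamma Ad-d^2$. The triangle and Cauchy–Schwarz inequalities give

$$
\|A_1A_2\psi\|\le\|A^2\psi\|+\sqrt{1+\gamma^2}\,\sqrt{\langle n_d(n_A+n_d-1)\rangle}\le\|A^2\psi\|+\zeta\sqrt{\langle n_\perp(\hat n-1)\rangle}.
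$$

Together these prove Eq. (15) for $\psi$. The bipartition no longer appears in that inequality. Its left side is linear in the state and its right side is concave, so it holds for every biseparable mixture.

As $V\to\infty$, the two sides of Eq. (15) tend to $m_1$ and $\sqrt{m_2}$. For $R<1$, Eq. (8) gives $m_1>\sqrt{m_2}$. The witness is therefore violated in the limit and for all sufficiently large $V$.

Finally, for $j\ne k$,

$$
|\langle a_j^\dagger a_k\rangle|^2-\langle n_jn_k\rangle\longrightarrow|u_ju_k|^2\,(m_1^2-m_2)>0 .
$$

The left side is nonpositive for every separable state of the pair [20]. All pairs are thus entangled at large $V$, which proves part (c). ∎
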